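\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{asp}[lem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}

\title{A maximum principle for hot electrons and holes,\\ and time-periodic flows at arbitrary voltage}
\author{Claude}
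\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy-transport model for semiconductors in a three-dimensional device, with degenerate transport coefficients given by kinetic theory, Joule heating and the self-consistent electric field. The system is strongly coupled. We show that nevertheless two particular moments of each carrier obey a maximum principle. For initial data and applied voltages of any size, this yields global solutions that enter a fixed bounded subset of $L^\infty$ in finite time. It also yields a bounded time-periodic solution for every periodic voltage, whatever its amplitude and waveform. For a smooth device and a small bias, the periodic solution is unique in this set and attracts the global solutions exponentially fast, however large their initial data are.
\end{abstract}

\begin{description}
\item[{\it Keywords:}] energy-transport model; degenerate cross-diffusion; invariant region; mixed boundary condition; time-periodic solution; global stability
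\item[{\it 2020 Mathematics Subject Classification:}] 35B10; 35B40; 35B50; 35K65; 82D37
\end{description}

\section{Energy-transport model}

Our subject is the long-time behavior of a semiconductor device driven by a large time-dependent voltage. A strong electric field heats the carriers far above the temperature of the crystal lattice. The drift-diffusion model ignores this effect, and in device simulation it is then replaced by the energy-transport model \cite{BD,Ju}. On a domain $\Om\subset\R^3$ the scaled equations read
\begin{subequations}\label{et}
\begin{equation}
\left\{
\begin{aligned}
&\partial_t n_i+\nabla\cdot j_i=r(1-n_1n_2),\\
&\tfrac32\partial_t(n_i\theta_i)+\nabla\cdot q_i=z_i\,j_i\cdot\nabla V+W_i+\tfrac32r(1-n_1n_2\theta_i),\\
&\ve\Delta V=n_1-n_2-D(x),
\end{aligned}
\right.
\end{equation}
where $i=1,2$, $z_1=1$, $z_2=-1$, and
\begin{equation}\label{flux}
\begin{gathered}
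j_i=-\nabla(n_i\theta_i^{\al})+z_in_i\theta_i^{\al-1}\nabla V,\qquad
q_i=\ka\{-\nabla(n_i\theta_i^{\al+1})+z_in_i\theta_i^{\al}\nabla V\},\\
\ka=\al+\frac32,\qquad W_i=\frac{3n_i(1-\theta_i)}{2\tau_0\theta_i^{\ell}}.
\end{gathered}
\end{equation}
Here $(n_1,\theta_1)$ and $(n_2,\theta_2)$ are the densities and temperatures of electrons and holes, $V$ is the electrostatic potential, $D$ is the doping profile, and $\ve,\tau_0$ are positive constants. The term $z_ij_i\cdot\nabla V$ is the Joule heat, and $W_i$ describes relaxation to the lattice temperature $1$. Pairs are generated at the lattice temperature and recombine with their mean energies, and $r$ is the rate coefficient. The exponents $\al$ and $\ell$ reflect the scattering mechanism. The choice $\al=\ell=1/2$ gives the model of Lyumkis et al.\ \cite{Ly}, and $\al=1$ gives constant mobility.

The boundary consists of Ohmic contacts $\Gamma_D$ and an insulating part $\Gamma_N$ with outer normal $\mathbf n$:
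\begin{equation}
\left\{
\begin{aligned}
&n_i=N_i(x),\quad \theta_i=1,\quad V=V_b(t,x)&&\text{on }\Gamma_D,\\
&j_i\cdot\mathbf n=q_i\cdot\mathbf n=\nabla V\cdot\mathbf n=0&&\text{on }\Gamma_N.
\end{aligned}
\right.
\end{equation}
\end{subequations}
We treat two cases together. Case (B) is the bipolar system just written. Case (U) is the usual unipolar model, in which only $i=1$ is present and $n_2=r=0$.

For the drift-diffusion model, global solvability goes back to Gajewski and Gr\"oger \cite{GG}. Kan and Suzuki \cite{KS} obtained uniform-in-time bounds under non-equilibrium boundary data. When the data are close to equilibrium, they also constructed a globally stable time-periodic solution. J\"ungel and Nguyen \cite{JN} recently proved results of this type for a two-dimensional model with three species. All these works use the fact that each density solves a scalar parabolic equation.

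Much less is known about \eqref{et}, whose diffusion matrix is full and degenerates at zero density and at extreme temperatures. Degond, G\'enieys and J\"ungel \cite{DGJ} constructed weak solutions for uniformly positive definite matrices, which excludes \eqref{flux}. In one dimension, Chen, Hsiao and Li \cite{CHL} studied smooth solutions of the Lyumkis model. Nishibata and Suzuki \cite{NS} allowed large initial data in a one-dimensional model with constant heat conductivity and small relaxation time. J\"ungel, Pinnau and R\"ohrig \cite{JPR} simplified the energy equation so that the scalar maximum principle applies, and pointed out that a theory for physical coefficients and general data was missing. Zamponi and J\"ungel \cite{ZJ} constructed global weak solutions for the coefficients \eqref{flux} without electric field. We know of no pointwise bound for large solutions of \eqref{et}, and of no result on its time-periodic solutions.

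In this paper we prove pointwise upper bounds that are uniform in time, and we construct time-periodic solutions. Neither result needs a smallness assumption. We then prove global stability near equilibrium. The work closest to our method is that of Lai, Liu and Tarfulea \cite{LLT}. For the Darcy flow of an ideal gas, which corresponds to $\al=1$ without field and sources, they found maximum principles for products of powers of the density and the temperature. The general idea of seeking invariant regions along left eigenvectors of the diffusion matrix is due to Chueh, Conley and Smoller \cite{CCS}. What we add is that such a principle holds for the exponents considered below and survives the drift, the Joule heat and the coupling through $V$.

\section{Main theorems}

We write $|\cdot|_p$ and $\|\cdot\|_1$ for the norms of $L^p(\Om)$ and $H^1(\Om)$. The space $H^1_D$ consists of the functions in $H^1(\Om)$ that vanish on $\Gamma_D$, and $\cX:=(H^1_D\cap L^\infty(\Om))^2$. Integrals are taken over $\Om$ unless stated otherwise. When a statement concerns one carrier, we drop the index $i$ and denote the density of the other carrier by $\hat n$. A sum without index runs over the carriers.

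\begin{asp}\label{asp}
The following conditions are assumed throughout.
\begin{enumerate}
\item[(H1)] $\Om\subset\R^3$ is a bounded Lipschitz domain, $\Gamma_D$ has positive measure, and $\Om\cup\Gamma_N$ is regular in the sense of Gr\"oger \cite{Gr}.
\item[(H2)] $D\in L^\infty(\Om)$, $N_i\in H^1(\Om)\cap L^\infty(\Om)$, $\inf N_i>0$, and $V_b\in L^\infty(\R;W^{1,\rho}(\Om))$ for some $\rho>3$.
\item[(H3)] $0\le\ell\le\al\le1$ and $2\al+\ell>1$.
\item[(H4)] In case (B), $r$ is the sum of the Shockley--Read--Hall and Auger coefficients: $r=c_R/(n_1+n_2+2)+c_A(n_1+n_2)$ with $c_R,c_A>0$.
\end{enumerate}
\end{asp}

The state of a carrier is $u=(n,e)$ with $e=\frac32n\theta$, and its moments are $m_c:=n\theta^c$. Let $-\be<0<\ga$ be the roots of
\begin{equation}\label{roots}
c^2-(1+\al)c-\tfrac32=0 .
\end{equation}
Since $1/3<\al\le1$, we have
\begin{equation}\label{bega}
\max\{\tfrac12,1-\al\}<\be<\tfrac34,\qquad 2<\ga=1+\al+\be<3,\qquad \be\ga=\tfrac32.
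\end{equation}
Both $m_{-\be}$ and $m_\ga$ are convex and positively homogeneous of degree one in $u$. Hence
\[
\Sigma_M:=\{u\in(0,\infty)^2:\ m_{-\be}\le M,\ m_\ga\le M\}\cup\{0\}
\]
is compact and convex. We put $m_c=0$ at $u=0$. For $-\be<c<\ga$, the function $m_c$ is then continuous on $\Sigma_M$ and bounded by $M$. This covers $n$, $n\theta$ and the three moments in \eqref{flux}.

The weak form of the first two equations involves, for $\phi=(\phi_1,\phi_2)$,
\begin{gather*}
\cA(\phi):=-\int\{j\cdot\nabla\phi_1+q\cdot\nabla\phi_2+z\,j\cdot\nabla V\phi_2+S\cdot\phi\}\,dx,\\
S:=(0,W)+S^R,\qquad S^R:=r\{(1,\tfrac32)-\hat nu\}.
\end{gather*}
Set $Z:=z\nabla V/\theta$, and define $G$ and $Y$ by $j=-m_\al G$ and $q=-\ka m_{\al+1}(G+Y)$. Thus $G=\nabla\log m_\al-Z$ and $Y=\nabla\log\theta$. On $\{n=0\}$ we put $G=Y=W=0$. Then
\begin{equation}\label{Aform}
\cA(\phi)=\int\big[m_\al\{G\cdot(\nabla\phi_1+\ka\theta\nabla\phi_2+z\phi_2\nabla V)+\ka\theta Y\cdot\nabla\phi_2\}-S\cdot\phi\big]dx .
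\end{equation}
The free energy $E(u):=n\{\log(n\theta^{-3/2})-\frac52\}+e$ is continuous on $\Sigma_M$, and its Hessian is positive definite. Its gradient is
\[
y=(\xi,\zeta):=\big(\log(n\theta^{-3/2}),\,1-1/\theta\big),
\]
with boundary value $y_b:=(\log N,0)$. Since $G=\nabla\xi+\ka Y-Z$ and $Y=\theta\nabla\zeta$, formula \eqref{Aform} gives
\begin{equation}\label{Ay}
\cA(y)=\int\{m_\al(|G|^2+\ka|Y|^2)-z\,j\cdot\nabla V+\Pi\}\,dx,
\end{equation}
where, with $\varphi(s):=s-1-\log s\ge0$,
\[
\Pi:=-S\cdot y=\frac{3n(\theta-1)^2}{2\tau_0\theta^{1+\ell}}+r\Big\{(n\hat n-1)\log n+\frac32\varphi(1/\theta)+\frac32n\hat n\,\varphi(\theta)\Big\}.
\]
At $n=0$ we put $\Pi=+\infty$ in case (B) and $\Pi=0$ in case (U). Then $\Pi$ is lower semicontinuous and bounded below for states in $\Sigma_M$. For weak solutions, \eqref{Ay} is the definition of $\cA(y)$.

\begin{defn}\label{def}
Let $I=(0,\infty)$ or $I=\R$. We call $((u_i)_i,V)$ a solution of \eqref{et} if the following hold for each carrier and each bounded interval $J\subset I$.
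\begin{enumerate}
\item[(i)] On $J\times\Om$, $u$ takes values in some $\Sigma_M$ and $W$ is square integrable. The functions $m_\al-N$ and $m_{\al+1}-N$ belong to $L^2(J;H^1_D)$.
\item[(ii)] For a.e.\ $t$, we have $V-V_b\in H^1_D$ and
\begin{equation}\label{poisson}
\ve\int\nabla V\cdot\nabla\phi\,dx=-\int(n_1-n_2-D)\phi\,dx\qquad(\phi\in H^1_D).
\end{equation}
\item[(iii)] For $\phi\in\cX$, the function $\int u\cdot\phi\,dx$ is absolutely continuous on $\overline J$, with derivative $-\cA(\phi)$.
\item[(iv)] The integrand of \eqref{Ay} belongs to $L^1(J\times\Om)$, and in the sense of distributions
\begin{equation}\label{entineq}
\frac{d}{dt}\int(E(u)-y_b\cdot u)\,dx+\cA(y)\le\cA(y_b).
\end{equation}
\end{enumerate}
\end{defn}

In case (B), condition (iv) forces $n_i>0$ almost everywhere. Our first theorem gives the uniform-in-time bounds.

\begin{thm}\label{thm1}
There exist positive constants $\hat C$ and $\nu$, which depend on $V_b$ only through its norm in {\rm(H2)}, with the following property. For any $M>0$ and any measurable initial data $u_i^0:\Om\to\Sigma_M$, the problem \eqref{et} has a solution on $(0,\infty)$ with $u_i(0)=u_i^0$ such that
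\begin{equation}\label{bound}
|n_i\theta_i^{-\be}(t)|_\infty\le\max\{\hat C,C_Me^{-\nu t}\},\qquad
|n_i\theta_i^{\ga}(t)|_\infty\le\max\{\hat C,C_Me^{-\nu t}\}
\end{equation}
for all $t\ge0$. Here $\hat C$ and $\nu$ are independent of $M$, and $C_M$ depends on the initial data only through $M$.
\end{thm}

The second theorem concerns alternating voltages of arbitrary amplitude.

\begin{thm}\label{thm2}
If $V_b$ is periodic in $t$ with period $T_*$, then \eqref{et} has a $T_*$-periodic solution on $\R$ with values in $\Sigma_{\hat C}$. If $V_b$ is independent of $t$, then it has a stationary solution with values in $\Sigma_{\hat C}$.
\end{thm}

For stability we need a smooth device whose contacts are close to equilibrium.
\begin{enumerate}
\item[(H5)] $\partial\Om$ is of class $C^3$, $\Gamma_D$ is a union of components of $\partial\Om$, $D\in C^1(\overline\Om)$, and $N_i\in C^3(\overline\Om)$. In case (B), $N_1N_2=1$. The function $V_b$ is $T_*$-periodic, and $\de:=\|V_b-\log N_1\|_{C^1(\R;C^3(\overline\Om))}\le1$.
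\end{enumerate}
Under (H5) we take one $\hat C$ for all such $V_b$.

\begin{thm}\label{thm3}
Assume {\rm(H5)}. There exist positive constants $\de_0$ and $c$, independent of $V_b$ and of the initial data, such that the following holds if $\de<\de_0$. The problem \eqref{et} has exactly one $T_*$-periodic solution $((u_{i*})_i,V_*)$ with values in $\Sigma_{\hat C}$. It is classical and has positive densities. Every solution that obeys \eqref{bound} for some $C_M$ satisfies
\[
\operatorname*{ess\,lim\,sup}_{t\to\infty}\ e^{ct}\Big(\sum|(u-u_*)(t)|_2+\|(V-V_*)(t)\|_1\Big)<\infty .
\]
\end{thm}

\begin{rem}
After a finite time, \eqref{bound} bounds the density and the energy density by a constant independent of the initial data. It also gives $(n/\hat C)^{1/\be}\le\theta\le(\hat C/n)^{1/\ga}$, so extreme temperatures can occur only near vacuum. Theorems~\ref{thm1} and~\ref{thm2} require no regularity of $V_b$ in time, and therefore cover switching signals.
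\end{rem}

\begin{rem}
We do not prove a positive lower bound for the densities, nor uniqueness for the initial value problem. The case $\al=0$ (the Chen model) and the oxide contacts of \cite{KS} are not covered. The Auger term in (H4) is essential to our bound in case (B).
\end{rem}

The proof of Theorem~\ref{thm1} rests on the fact that, for the two roots of \eqref{roots}, $m_c$ solves an equation whose principal part is scalar (Lemma~\ref{alg}). The field contributes terms that are quadratic in $\nabla V$ and $\nabla\log\theta$. For $m_{-\be}$ the Joule heat has a favorable sign. After the Poisson equation is used, it combines with the other terms into a positive definite form. For $m_\ga$ the Joule heat has the wrong sign. We overcome this by choosing the invariant region so that $m_\ga$ can approach its bound only at temperatures much larger than the potential.

A second difficulty is to approximate \eqref{et} without destroying this structure. We solve a variational inequality whose obstacles are the expected bounds, and then show that these obstacles are never touched. Theorem~\ref{thm3} follows, as in \cite{KS}, from the relative entropy method, here adapted to solutions without positive lower bounds.

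Section~\ref{sec3} collects three lemmas. Section~\ref{sec4} contains the upper bounds and the proof of Theorem~\ref{thm1}. In Section~\ref{sec5} we compare a bounded solution with a smooth periodic one. Theorems~\ref{thm2} and~\ref{thm3} are proved in Section~\ref{sec6}.

\section{Preliminaries}\label{sec3}

The first lemma is the scalar structure mentioned above. We write
\[
m_c':=\nabla_um_c=\big((1-c)\theta^c,\tfrac23c\,\theta^{c-1}\big).
\]

\begin{lem}\label{alg}
Let $c\in\{-\be,\ga\}$, $\mu:=1+\frac23\al c$ and $P:=\nabla\log m_c$. Suppose that $u\in H^1(\Om)^2$ takes values in a compact subset of $(0,\infty)^2$. Then for $\psi\in H^1(\Om)\cap L^\infty(\Om)$,
\begin{equation}\label{scalar}
\cA(\psi\,m_c')=\int m_c\big[\theta^\al\{\mu(P-Z)\cdot\nabla\psi+\psi\,Q_c\}-\psi\,\sigma_c\big]dx,
\end{equation}
where
\begin{gather*}
Q_c:=\ka|Y|^2+\mu\al\,P\cdot Y+\tfrac23c\,P\cdot Z-(\mu\al+1+\tfrac23c)\,Y\cdot Z-\tfrac23c|Z|^2,\\
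\sigma_c:=\frac{c(1-\theta)}{\tau_0\theta^{1+\ell}}-r\hat n+\frac rn\Big(1-c+\frac c\theta\Big).
\end{gather*}
\end{lem}

Note that $1/2<\mu<3$ by \eqref{bega}. The next lemma compensates for the low regularity of $\nabla V$ under the mixed boundary condition. Its proof localizes the choice of test function made in \cite[Lemma~5.3]{KS}.

\begin{lem}\label{pot}
There exist constants $C,A>0$ with the following property. Let $\Lambda\ge1$ and $0\le n_i\le\Lambda$, and let $V\in V_b(t)+H^1_D$ solve \eqref{poisson}. Then $\|V\|_1\le C\Lambda$, and
\begin{equation}\label{formbd}
\int(1+\Lambda^{-2}|\nabla V|^2)\phi^2dx\le\epsilon|\nabla\phi|_2^2+C\epsilon^{-A}|\phi|_1^2
\end{equation}
for all $\phi\in H^1_D\cap L^\infty(\Om)$ and $0<\epsilon\le1$. The same holds if $V_b(t)$ is replaced by a time average of $V_b$.
\end{lem}

Under (H5), the thermal equilibrium is given by $\theta_i=1$ and $n_{ie}=e^{z_iV_e}$. Here $V_e$ is the solution of \eqref{poisson} with these densities and the boundary value $\log N_1$. We denote its states by $u_{ie}$.

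\begin{lem}\label{small}
Assume {\rm(H5)}. If $\de$ is small enough, then \eqref{et} has a classical $T_*$-periodic solution $((u_{i*})_i,V_*)$ such that the norm of $u_{i*}-u_{ie}$ in the parabolic H\"older space $C^{5/4,5/2}(\R\times\overline\Om)$ is at most $C\de$.
\end{lem}

The three lemmas are proved in the Appendix.

\section{Upper bounds of solutions}\label{sec4}

We first describe the approximate problem. Its parameters are $0<\la\le1$, $\Theta_0\ge\Theta_*\ge4$ and a time step $h$. We always assume that
\begin{equation}\label{par}
\la\Theta_*^{1-\be}\ge2\max\{1,\max_i|N_i|_\infty\},
\end{equation}
and that $h\le1/4$ is small in terms of the other parameters and the data. For $k\ge0$ and $c\in\{-\be,\ga\}$ put
\begin{gather*}
\Theta_k:=\max\{\Theta_*,\Theta_0e^{-\la^2kh}\},\qquad w_c:=\frac{m_c}{\la\Theta_k^{1+c}},\\
K_k:=\{y:\ w_{-\be}\le1,\ w_\ga\le1,\ \xi\ge-1/h,\ \zeta\ge-1/h\}.
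\end{gather*}
The function $\log m_c=\xi-(\frac32+c)\log(1-\zeta)$ is convex in $y$. Hence $K_k$ is a compact convex subset of $\R\times(-\infty,1)$. On $K_k$ we have
\begin{equation}\label{geom}
n\le\la\Theta_k,\qquad w_{-\be}\ge\tfrac12\ \Rightarrow\ \theta\le2\Theta_k,\qquad w_\ga\ge\tfrac12\ \Rightarrow\ \theta\ge\tfrac12\Theta_k ,
\end{equation}
because $n=\la\Theta_kw_c(\theta/\Theta_k)^{-c}$ and $\be+\ga>1$.

Let $\mathcal K_k$ be the set of $y\in y_b+(H^1_D)^2$ with values in $K_k$. For each carrier we seek $y^k\in\mathcal K_k$, with corresponding state $u^k$, such that
\begin{equation}\label{vi}
\cL^k(\tilde y-y^k)\ge0\quad(\tilde y\in\mathcal K_k),\qquad
\cL^k(\phi):=\int\frac{u^k-u^{k-1}}h\cdot\phi\,dx+\cA^k(\phi).
\end{equation}
Here $\cA^k$ is $\cA$ evaluated at $(u_i^k)_i$ and $V^k$. The potential $V^k$ solves \eqref{poisson} with the densities $n_i^k$ and with the mean of $V_b$ over $((k-1)h,kh)$ as boundary value. We consider two versions of \eqref{vi}.
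\begin{enumerate}
\item[(I)] The states $u_i^0$ are given and satisfy $w_{-\be},w_\ga\le1/2$.
\item[(P)] $\Theta_0=\Theta_*$, the boundary values have period $k_*$ in $k$, and we require $u^{k+k_*}=u^k$.
\end{enumerate}

The following propositions hold for both versions. They are proved in Subsections~\ref{s41}--\ref{s44}.

\begin{pro}\label{pex}
The problem \eqref{vi} has a solution.
\end{pro}

\begin{pro}\label{pcold}
There exist $w_0\in[1/2,1)$ and $C_1>0$, independent of $\la,\Theta_*,\Theta_0$ and $h$, such that $w_{-\be}\le w_0$ for all $k$ whenever $\la\Theta_*^{1-\be}\ge C_1$.
\end{pro}

\begin{pro}\label{phot}
There exists $\la_0\in(0,1]$, independent of $\Theta_*,\Theta_0$ and $h$, such that $w_\ga\le3/4$ for all $k$ whenever $\la\le\la_0$.
\end{pro}

\begin{pro}\label{plim}
Let $\la\le\la_0$ and $\la\Theta_*^{1-\be}\ge C_1$. Set $u_h(t):=u^k$ for $(k-1)h<t\le kh$. Along a subsequence of any sequence $h\to0$, the functions $u_h$ converge almost everywhere to a solution of \eqref{et}. In version {\rm(I)} it has the initial data $u_i^0$.
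\end{pro}

These propositions give the first theorem at once.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\la=\la_0$. Fix $\Theta_*\ge4$ so that \eqref{par} holds and $\la\Theta_*^{1-\be}\ge C_1$. Then choose $\Theta_0\ge\Theta_*$ with $\la\Theta_0^{1-\be}\ge2M$, and apply Proposition~\ref{plim} to version (I). Since $m_c(u^k)\le\Theta_k^4$, the limit satisfies \eqref{bound} for a.e.\ $t$, with $\hat C=\Theta_*^4$, $C_M=\Theta_0^4$ and $\nu=4\la^2$. The bound extends to all $t$ because $u$ is weakly continuous in $t$ and the sets $\Sigma_M$ are closed and convex.
\end{proof}

\subsection{Proof of Proposition~\ref{pex}}\label{s41}

In version (I) we solve for one $k$ at a time. In version (P) we solve for $k=1,\dots,k_*$ simultaneously. Let $\bar y_i^k\in L^2(\Om)^2$ be given functions with values in $K_k$, and mark the quantities computed from them with a bar. Minimize over $\mathcal K_k$ the functional
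\[
\frac12\int\bar m_\al\big\{|\nabla\xi+\ka\bar\theta\nabla\zeta+z(\zeta-1)\nabla\bar V|^2+\ka\bar\theta^2|\nabla\zeta|^2\big\}dx+\int\Big(\frac{\bar u^k-\bar u^{k-1}}h-\bar S\Big)\cdot y\,dx ,
\]
where $\bar u^{k-1}=u^{k-1}$ in version (I). The coefficients $\bar m_\al$ and $\bar\theta$ lie between positive constants, and $\zeta$ is bounded on $K_k$. Hence the functional is strictly convex and coercive, and its minimizer is bounded in $H^1$ independently of $\bar y$.

If the functions $\bar y$ converge in $L^2$, then the coefficients converge boundedly in measure and the potentials converge in $H^1$. By weak lower semicontinuity, the minimizers converge to the minimizer of the limit functional. The Schauder theorem therefore provides a fixed point. By \eqref{Aform}, its Euler inequality is \eqref{vi}. \qed

\medskip
We next determine which test functions are allowed in \eqref{vi}. Write $K_k=\{g_1,\dots,g_4\le0\}$ with the smooth convex functions
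\[
g_1=\log w_{-\be},\qquad g_2=\log w_\ga,\qquad g_3=-\xi-1/h,\qquad g_4=-\zeta-1/h.
\]

\begin{lem}\label{adm}
Let $\phi\in\cX$ and $d>0$. If $\nabla g_l(y^k)\cdot\phi\le0$ a.e.\ on $\{g_l(y^k)>-d\}$ for $l=1,\dots,4$, then $\cL^k(\phi)\ge0$.
\end{lem}

\begin{proof}
By \eqref{par} we have $g_l(y_b)\le-\log2$. Fix $\epsilon>0$. For small $s>0$, Taylor's formula and convexity give
\[
g_l\big(y^k+s\phi+s\epsilon(y_b-y^k)\big)\le(1-s\epsilon)g_l(y^k)+s\nabla g_l(y^k)\cdot\phi-s\epsilon\log2+Cs^2\le0 .
\]
Thus $\cL^k(\phi+\epsilon(y_b-y^k))\ge0$, and we let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{key}
Let $c\in\{-\be,\ga\}$, and let $w^k$ be the value of $w_c$ at step $k$. Let $F\in C^1(\R)$ be convex and piecewise $C^2$, with $F=0$ on $(-\infty,1/2]$. If $\int F(w^k)dx\ge\int F(w^{k-1})dx$, then $w=w^k$ satisfies
\begin{equation}\label{ell}
\int w\theta^\al\{\mu F''(w)\,w\,P\cdot(P-Z)+F'(w)Q_c\}dx\le\int F'(w)\,w\,(\sigma_c+8\la^2)\,dx .
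\end{equation}
\end{lem}

\begin{proof}
The function $\phi=-F'(w)m_c'$ belongs to $\cX$ by \eqref{par}. We check the hypothesis of Lemma~\ref{adm}. For $\tilde c\in\{-\be,\ga\}$,
\[
\nabla_y\log m_{\tilde c}\cdot m_c'=\big(1,(\tfrac32+\tilde c)\theta\big)\cdot m_c'=\theta^c(1+\tfrac23c\tilde c).
\]
This is positive for $\tilde c=c$, and zero otherwise because $\be\ga=3/2$. So $g_1$ and $g_2$ satisfy the hypothesis. If $c=-\be$, then $\phi_2\ge0$, and \eqref{geom} gives $\xi\ge-\log(2\Theta_0)$ where $\phi\ne0$. If $c=\ga$, then $\phi_1\ge0$, and \eqref{geom} gives $\zeta\ge0$ where $\phi\ne0$. So $g_3$ and $g_4$ satisfy it as well. We conclude that $\cL^k(F'(w)m_c')\le0$.

Put $a:=(\Theta_{k-1}/\Theta_k)^{1+c}\in[1,1+8\la^2h]$. The convexity of $m_c$ and of $F$ yields
\begin{align*}
F'(w)\frac{m_c'\cdot(u^k-u^{k-1})}{\la\Theta_k^{1+c}}&\ge F'(w)(w^k-aw^{k-1})\\
&\ge a\{F(w^k)-F(w^{k-1})\}-8\la^2hF'(w)w .
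\end{align*}
We integrate this and apply \eqref{scalar} with $\psi=F'(w)$.
\end{proof}

The lemma is used as follows. In version (I) we fix an arbitrary $k_*$. In both versions we choose $k\in\{0,\dots,k_*\}$ that maximizes $\int F(w^k)dx$. Then either this maximum is zero, or \eqref{ell} holds at a maximizing index.

\subsection{Proof of Proposition~\ref{pcold}}\label{s42}

Let $c=-\be$, $f:=(w-w_0)_+$ and $F=f^2/2$. It suffices to show that \eqref{ell} implies $f=0$.

Put $\Psi:=\frac12(w^2-w_0^2)_+$. Then $\Psi=\chi wf$ with $w_0\le\chi\le1$, and $\nabla\Psi=F''(w)w^2P$. Taking $\phi=z\theta^{\al-1}\Psi$ in \eqref{poisson}, we get
\[
-\int F''(w)w^2\theta^\al P\cdot Z\,dx=-(1-\al)\int\theta^\al\Psi\,Y\cdot Z\,dx+\frac1\ve\int(n-\hat n-zD)\theta^{\al-1}\Psi\,dx .
\]
Where $f>0$ we have $w/f\ge1/(1-w_0)$. Hence \eqref{ell} gives
\begin{equation}\label{coldineq}
\int wf\,(\theta^\al\widetilde Q+B)\,dx\le0,
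\end{equation}
where
\[
\widetilde Q:=\frac{\mu|P|^2}{1-w_0}+Q_{-\be}-\mu\chi(1-\al)Y\cdot Z,\qquad
B:=\frac{\mu\chi}\ve(n-\hat n-zD)\theta^{\al-1}-\sigma_{-\be}-8 .
\]

We first consider $\widetilde Q$ as a quadratic form in $(P,Y,Z)$. By \eqref{roots} we have $\mu+1+\frac23c=1+\frac23c^2$. So for $P=0$ and $\chi=1$ the form reduces to
\[
\ka|Y|^2-(1+\tfrac23\be^2)\,Y\cdot Z+\tfrac23\be|Z|^2 .
\]
This is positive definite, since \eqref{bega} gives $(1+\frac23\be^2)^2<2<\frac83\be\ka$. As $w_0\to1$, the coefficient of $|P|^2$ tends to infinity and $\chi\to1$. We can therefore fix $w_0$, depending only on $\al$, so that $\widetilde Q\ge0$.

Next we show that $B>0$ where $f>0$. There $n\ge\frac12C_1\theta^\be$. The last term of $\sigma_{-\be}$ can be positive only if $\theta\ge\be/(1+\be)\ge1/3$. In that case $n\ge1$ when $C_1\ge6$, so the term is at most $C(1+\hat n)$. In case (B) we have $r\hat n\ge c_A\hat n^2$. By the Young inequality, this absorbs all the terms linear in $\hat n$ at the cost of $C(1+\theta^{2\al-2})$. In case (U) there are no such terms. Thus, with $c_1>0$ and $C$ independent of $C_1$,
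\[
B\ge c_1C_1\theta^{\al+\be-1}+\frac\be{\tau_0}\theta^{-1-\ell}-C(1+\theta^{2\al-2}+\theta^{-\ell}).
\]
By (H3) we have $2-2\al<1+\ell$. Hence the last two terms have a sum that is bounded below, and positive for small $\theta$. Since $\al+\be>1$, it follows that $B>0$ for all $\theta$ if $C_1$ is large. Now \eqref{coldineq} gives $f=0$. \qed

\subsection{Proof of Proposition~\ref{phot}}\label{s43}

Let $c=\ga$ and $f:=(8w-4)_+\in[0,4]$. We have to prove that $f\le2$. The constants in this subsection are independent of $\la,\Theta_*,\Theta_0,h$ and of the exponent $p$ below.

Take $F=f^p$ with $p\ge2$. Then $F'\le F''/p$ for $w\le1$, and $Q_\ga\ge-C(|P|^2+|Z|^2)$. Where $f>0$ we have $\theta\ge\Theta_k/2\ge2$ by \eqref{geom}. Since $\ga>2$, this implies $\sigma_\ga\le0$. Hence there is $p_0\ge2$ such that, for $p\ge p_0$, \eqref{ell} gives
\[
\int F''(w)\theta^\al|P|^2dx\le C\int F''(w)(\theta^{\al-2}|\nabla V|^2+\la^2)\,dx .
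\]
We now use $\theta\ge\Theta_k/2$ on both sides. With $\phi:=f^{p/2}$ and $b:=1+(\la\Theta_k)^{-2}|\nabla V|^2$, we obtain
\begin{equation}\label{moser}
|\nabla\phi|_2^2\le C\la^2p^2\int bf^{p-2}dx\le C\la^2p^2\Big(\int b\,\phi^2dx+\int b\,dx\Big).
\end{equation}
By \eqref{par} and \eqref{geom}, Lemma~\ref{pot} applies with $\Lambda=\la\Theta_k$. In particular $\int b\,dx\le C$.

The rest is an iteration in the manner of Alikakos \cite{Al}. Put
\[
J_p:=\max\Big\{1,\max_{0\le k\le k_*}\int f^p\,dx\Big\}.
\]
If $J_p>1$, then \eqref{moser} holds at an index where the maximum is attained. We apply \eqref{formbd} with $\epsilon$ a small multiple of $p^{-2}$, and then the Poincar\'e inequality. This yields
\[
J_p\le C_2\,p^{2A+2}J_{p/2}^2\qquad(p\ge p_0)
\]
for some $C_2\ge1$. Fix $p_1\ge p_0$ so large that
\[
\prod_{l\ge1}\{C_2(2^lp_1)^{2A+2}\}^{1/(2^lp_1)}\le2 .
\]
Then $f\le2J_{p_1}^{1/p_1}$ for all $k\le k_*$. Finally, \eqref{moser} with $p=p_1$ and \eqref{formbd} with $\epsilon=1$ give
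\[
|\nabla\phi|_2^2\le C\la^2p_1^2(|\nabla\phi|_2^2+1).
\]
If $\la$ is small enough, this and the Poincar\'e inequality show that $J_{p_1}=1$. \qed

\subsection{Proof of Proposition~\ref{plim}}\label{s44}

Fix a bounded time interval, and let $\sum_k$ run over its steps. All states lie in $\Sigma_M$ with $M=\Theta_0^4$, and $\|V^k\|_1\le C$. The constants below are independent of $h$.

\medskip\noindent{\it Step 1: the effect of the obstacles.}
By \eqref{vi}, $\cM^k:=\cL^k(y_b-y^k)$ is nonnegative. We claim that for $\phi\in\cX$ and $L\ge0$,
\begin{equation}\label{mult}
\cL^k(\phi)\le2Lh\cM^k\qquad\text{if $\phi_1\le L$ in $\Om$ and $\phi_2\le L$ on $\{\theta\le1\}$.}
\end{equation}
Indeed, $g_1$ and $g_2$ stay away from zero by Propositions~\ref{pcold} and~\ref{phot}. Where $g_3>-1$ or $g_4>-1$, the corresponding component of $y_b-y^k$ is at least $1/(2h)$. Moreover, $g_4>-1$ implies $\theta\le1$. So Lemma~\ref{adm} applies to $2Lh(y_b-y^k)-\phi$, which proves \eqref{mult}. In particular,
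\begin{equation}\label{mult2}
|\cL^k(\phi)|\le2h|\phi|_\infty\cM^k\qquad(\phi\in\cX).
\end{equation}

\medskip\noindent{\it Step 2: the entropy estimate.}
Since $E$ is convex,
\begin{equation}\label{dent}
\frac1h\Big[\int(E(u^l)-y_b\cdot u^l)dx\Big]_{l=k-1}^{l=k}+\cA^k(y^k)+\cM^k\le\cA^k(y_b).
\end{equation}
We have $|j|^2\le Mm_\al|G|^2$ and $|\cA^k(y_b)|\le C(1+|j|_2)$. Thus \eqref{Ay} gives
\begin{equation}\label{est1}
\sum_kh\Big(\cM^k+\int\{m_\al(|G|^2+|Y|^2)+|\Pi|\}dx\Big)\le C .
\end{equation}
Consequently $j$ and $\nabla m_\al=zm_{\al-1}\nabla V-j$ are bounded in $L^2$ of space and time. So is $W$, because
\begin{equation}\label{West}
W^2\le Cm_{1-\ell}(1+|\Pi|).
\end{equation}

\medskip\noindent{\it Step 3: the energy flux.}
Let $a:=(1-\ga,\frac23\ga)$ be the value of $m_\ga'$ at $\theta=1$. The function $\phi:=m_\ga m_\ga'-Na$ belongs to $\cX$. It satisfies the condition in \eqref{mult} with $L\le C$, since the first component of $m_\ga'$ is negative. We use the convexity of $m_\ga^2$ and \eqref{scalar} with $\psi=m_\ga$ to get
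\[
\sum_kh\int m_\ga^2\theta^\al\{\mu P\cdot(P-Z)+Q_\ga\}dx\le C+\sum_kh\Big(\int m_\ga^2\sigma_\ga\,dx+\cA^k(Na)\Big).
\]
The form $\mu|P|^2+\mu\al P\cdot Y+\ka|Y|^2$ is positive definite, because $\mu\al^2<4\ka$. Moreover,
\begin{gather*}
m_\ga^2\theta^\al|Z|^2=m_{\ga+\al/2-1}^2|\nabla V|^2\le C|\nabla V|^2,\qquad m_\ga^2\sigma_\ga\le C(m_\ga m_{\ga-1-\ell}+m_\ga)\le C,\\
|\cA^k(Na)|\le C(1+|j|_2+|W|_2+|q|_2).
\end{gather*}
Distinguishing $\theta\le1$ from $\theta>1$, we also have
\[
|q|^2\le Cm_\al(|G|^2+|Y|^2)+Cm_\ga^2\theta^\al(|P|^2+|Y|^2+|Z|^2).
\]
Together with \eqref{est1}, these give $\sum_kh|q|_2^2\le C+C\sum_kh|q|_2$. Hence $q$ and $\nabla m_{\al+1}$ are bounded in $L^2$ of space and time.

\medskip\noindent{\it Step 4: passage to the limit.}
The map $u\mapsto(m_\al,m_{\al+1})$ is continuous and injective on the compact set $\Sigma_M$, so its inverse is uniformly continuous. By Steps 2 and 3, the spatial mollifications of $u_h$ therefore approximate $u_h$ in $L^1_{\rm loc}$, uniformly in $h$. By \eqref{mult2} and \eqref{est1}, each of these mollifications is bounded in $BV_{\rm loc}$ of space and time. Hence a subsequence of $u_h$ converges almost everywhere to some $u$. We use a diagonal sequence to cover all times.

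It follows that $m_c(u_h)\to m_c(u)$ boundedly almost everywhere for $-\be<c<\ga$, and that the potentials converge strongly in $L^2_tH^1_x$. The functions $m_\al$ and $m_{\al+1}$ converge weakly in $L^2_tH^1_x$. Thus $j$ and $q$ converge weakly in $L^2$ to the fluxes of $u$, and $j\cdot\nabla V$ converges weakly in $L^1$. The term $S^R$ is continuous in the states. The term $W$ converges in $L^1$: on $\{n>0\}$ this follows from the Vitali theorem, and on $\{n=0\}$ from \eqref{West}.

By \eqref{mult2} and \eqref{est1}, we have $\sum_kh|\cL^k(\phi)|\le Ch|\phi|_\infty\to0$. Summing from $k=1$ and letting $h\to0$, we obtain Definition~\ref{def}(i)--(iii), and the initial condition in version (I).

It remains to pass to the limit in \eqref{dent}, after dropping $\cM^k$. The Fatou lemma applies to $\Pi$. The expression $m_\al(|G|^2+\ka|Y|^2)$ is a nonnegative quadratic form in $(j,q)$ whose coefficients are continuous in $u\neq0$. By the Egorov theorem on $\{n>\epsilon\}$, its integral is lower semicontinuous. This proves (iv). \qed

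\section{Estimates of the difference of solutions}\label{sec5}

In this section we assume (H5), and $((u_{i*})_i,V_*)$ is the solution from Lemma~\ref{small}. An asterisk marks the quantities computed from it. The states $u_*$ lie in a fixed compact subset of $(0,\infty)^2$, the field $\nabla V_*$ is bounded, and
\begin{equation}\label{ref}
|G_*|+|Y_*|+|\theta_*-1|+|\Delta\zeta_*|+|\partial_tu_*|+|S^R_*|\le C\de .
\end{equation}
We compare it with a solution that takes values in $\Sigma_{\hat C}$ for $t>t_0$. Since the boundary is smooth, $\nabla V$ is bounded for $t>t_0$. We write $m:=m_\al$ and
\begin{gather*}
\eta:=V-V_*,\qquad\varrho:=\frac m{m_*},\qquad\om:=\frac\theta{\theta_*}-1,\qquad d:=\sum|u-u_*|,\\
\tilde G:=G-G_*,\qquad\tilde Y:=Y-Y_*,\qquad\tilde Z:=Z-Z_* .
\end{gather*}
On $\{n=0\}$, which is a null set in case (B), all terms with a factor $n$ are zero. The relative entropy and its dissipation are
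\begin{gather*}
\cE:=\sum\int\{E(u)-E(u_*)-y_*\cdot(u-u_*)\}dx+\frac\ve2|\nabla\eta|_2^2,\\
\cD:=\cD_1+\cD_2,\qquad\cD_1:=\sum\int m(|\tilde G|^2+\ka|\tilde Y|^2)dx,\qquad\cD_2:=\sum\int\frac{n\om^2}{\theta^{1+\ell}}dx .
\end{gather*}
We use the following remark repeatedly. If a function of the states is bounded on $\Sigma_{\hat C}$, and is smooth and vanishes to order $l$ at $(u_{i*})_i$, then it is $O(d^l)$. Together with the strict convexity of $E$, this shows that $\cE$ is comparable to $|d|_2^2+\|\eta\|_1^2$.

\begin{pro}\label{pdiff}
There exist positive constants $\de_0$ and $c$, independent of the solution, such that $\cE'+c\,\cE\le0$ in the sense of distributions on $(t_0,\infty)$ if $\de<\de_0$.
\end{pro}

The difference $u-u_*$ need not belong to $H^1$. We therefore linearize $y-y_*$ in the variables $(m_\al,m_{\al+1})$. This leads to the test function
\[
\psi:=(\varrho-1-\ka\varrho\om,\ \varrho\om/\theta_*),
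\]
which lies in $\cX$ for a.e.\ $t$ because $\varrho\om=m_{\al+1}/m_{\al+1,*}-\varrho$.

\begin{lem}\label{rel}
We have $\cE'+\cD_1\le\sum\int(I_1+I_2+I_3)dx+C\de\cE$, where
\begin{align*}
I_1&:=zG_*\cdot\{(m_{\al-1}-m_{\al-1,*})\nabla\eta+m_{\al-1}\om^2\nabla V_*\}\\
&\qquad+z\ka m_{\al-1}\om\,Y_*\cdot(\nabla\eta-\om\nabla V_*)-z\zeta_*(j-j_*)\cdot\nabla\eta,\\
I_2&:=2\ka m\om\,Y_*\cdot(\tilde G+\tilde Y),\\
I_3&:=S\cdot(y-y_*)-S_*\cdot\psi .
\end{align*}
\end{lem}

\begin{proof}
We combine \eqref{entineq} with the weak formulation tested by $y_*-y_b$. We also use \eqref{poisson} and the continuity equations for the electric energy, where the reaction terms cancel. This gives
\[
\cE'\le\sum\Big[\cA(y_*)-\cA(y)-\int(u-u_*)\cdot\partial_ty_*\,dx-\int z(j-j_*)\cdot\nabla\eta\,dx\Big].
\]
Since $\xi=\log m-\ka\log\theta$, the function $\psi$ agrees with $y-y_*$ to first order at $u_*$. Hence $|E''(u_*)(u-u_*)-\psi|\le Cd^2$, and
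\[
-\int(u-u_*)\cdot\partial_ty_*\,dx=-\int\partial_tu_*\cdot\psi\,dx+O(\de\cE)=\cA_*(\psi)+O(\de\cE).
\]
From \eqref{Aform}, \eqref{Ay} and $\theta\nabla\zeta_*=(1+\om)Y_*$ we find
\begin{align*}
\cA(y_*)-\cA(y)=\int\Big[&-m(G\cdot\tilde G+\ka Y\cdot\tilde Y)+\ka m\om(G+Y)\cdot Y_*\\
&+\frac z{\theta_*}j\cdot\nabla\eta+S\cdot(y-y_*)\Big]dx .
\end{align*}
Moreover, $m_*\nabla\varrho=m(\tilde G+\tilde Z)$ and $m_*\nabla(\varrho\om)=m\om(\tilde G+\tilde Z)+m(1+\om)\tilde Y$. Therefore
\begin{align*}
\cA_*(\psi)=\int\big[&mG_*\cdot(\tilde G+\tilde Z+\om Z_*)+\ka mY_*\cdot\tilde Y\\
&+\ka m\om Y_*\cdot(\tilde G+\tilde Y+\tilde Z-G_*-Y_*)-S_*\cdot\psi\big]dx .
\end{align*}
We add these expressions and use the identities
\begin{gather*}
m\tilde Z=zm_{\al-1}(\nabla\eta-\om\nabla V_*),\qquad m(\tilde Z+\om Z_*)=zm_{\al-1}(\nabla\eta+\om^2\nabla V_*),\\
j/\theta_*-(j-j_*)=-\zeta_*(j-j_*)-m_{\al-1,*}G_* .
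\end{gather*}
The lemma follows.
\end{proof}

\begin{lem}\label{err}
If $\de$ is small, then $\sum\int(I_1+I_2+I_3)dx\le-c\,\cD_2+C\de(\cD_1+\cE)$.
\end{lem}

\begin{proof}
The functions $m_{\al-1}\om$ and $m_{\al-1}\om^2$ are bounded, and $j-j_*=-m\tilde G-(m-m_*)G_*$. So \eqref{ref} gives
\[
|I_1|\le C\de(d^2+|\nabla\eta|^2+m|\tilde G|^2).
\]

On $\{\theta\le2\}$ we have $m\om^2\le Cd^2$, and hence $|I_2|\le C\de(d^2+m|\tilde G|^2+m|\tilde Y|^2)$. On $\{\theta>2\}$ the function $m\om^2$ may be unbounded, but $d$ is bounded below. Put $\Xi:=(m_{\al+1}-2m)_+\in H^1_D$. On this set,
\[
m_{\al+1}(G+Y)=\nabla\Xi+2\nabla m-zm\nabla V,\qquad\nabla m=mG+zm_{\al-1}\nabla V .
\]
Since $m\om=m_{\al+1}/\theta_*-m$, we conclude that on all of $\Om$
\[
|I_2-2\ka\nabla\zeta_*\cdot\nabla\Xi|\le C\de(d^2+m|\tilde G|^2+m|\tilde Y|^2).
\]
As $\nabla\zeta_*\cdot\mathbf n=0$ on $\Gamma_N$ and $0\le\Xi\le Cd^2$, we have
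\[
\int\nabla\zeta_*\cdot\nabla\Xi\,dx=-\int\Xi\,\Delta\zeta_*\,dx=O(\de\cE).
\]

Let $a:=1+\al+\ell$. Since $\zeta-\zeta_*=\om/\theta$, the contribution of $W$ to $I_3$ is
\[
-\frac{3m\om}{2\tau_0}\big\{\theta_*\om\,\theta^{-a}+(\theta_*-1)(\theta^{-a}-\theta_*^{-a})\big\}.
\]
The second term of this expression is at most $C\de m\om^2\theta^{-a}$ for $\theta\le2$, and at most $C\de d^2$ for $\theta>2$. So the contribution is at most $-c\,n\om^2\theta^{-1-\ell}+C\de d^2$.

In case (B) the reaction terms remain. Write $S^R=r(\hat n_*u_*-\hat nu)+(r/r_*)S_*^R$ and $\pi:=n_1n_2$. Summed over the carriers, their contribution is
\[
-r\,\mathcal R+\sum S_*^R\cdot\Big\{\frac r{r_*}(y-y_*)-\psi\Big\},
\]
where
\[
\mathcal R:=(\pi-\pi_*)\log\frac\pi{\pi_*}+\frac32\sum\{\pi_*\varphi(\theta_*/\theta)+\pi\varphi(\theta/\theta_*)\}\ge0 .
\]
For small $d$, the sum involving $S_*^R$ is $O(\de d^2)$. Otherwise it is at most $C\de(d^2+\sum|y|)$. Both densities are bounded above, so $|\log n|\le C+|\log\pi|$, and thus $|y|\le C(1+\mathcal R)$. Since $r$ is bounded below by a positive constant, the contribution is at most $C\de d^2$ for small $\de$.
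\end{proof}

\begin{lem}\label{coer}
If $\de$ is small, then $\cE\le C\cD$.
\end{lem}

\begin{proof}
Put $f:=\varrho e^{-z\eta}$, so that $f-1\in H^1_D$. We have
\[
m_*e^{z\eta}\nabla f=m\tilde G-zm_{\al-1}\om\nabla V-zm\zeta_*\nabla\eta .
\]
The exponents $2\al-1+\ell$ and $1+\ell$ lie in $(0,\ga)$. Hence
\[
m_{\al-1}^2+n^2=(m_{2\al-1+\ell}+m_{1+\ell})\,n\theta^{-1-\ell}\le Cn\theta^{-1-\ell}.
\]
Since $\eta$ and $\nabla V$ are bounded, the Poincar\'e inequality now gives
\[
|f-1|_2^2+|n\om|_2^2\le C\cD+C\de^2\cE .
\]
Next,
\[
n-n_*e^{z\eta}=n\{1-(1+\om)^\al\}+n_*e^{z\eta}(f-1),\qquad|1-(1+\om)^\al|\le|\om|,
\]
so $|n-n_*e^{z\eta}|_2^2$ obeys the same bound. Testing the difference of the Poisson equations with $\eta$, and using $z\eta(e^{z\eta}-1)\ge0$, we get
\[
\ve|\nabla\eta|_2^2\le\sum\int|\eta|\,|n-n_*e^{z\eta}|\,dx .
\]
This bounds $\|\eta\|_1^2$, then $|n-n_*|_2^2$, and finally the square of the $L^2$ norm of $n\theta-n_*\theta_*=\theta_*(n\om+n-n_*)$. Thus $\cE\le C\cD+C\de^2\cE$.
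\end{proof}

\begin{proof}[Proof of Proposition~\ref{pdiff}]
Lemmas~\ref{rel} and~\ref{err} give $\cE'+c\,\cD\le C\de\cE$ for small $\de$. Lemma~\ref{coer} then yields the assertion.
\end{proof}

\section{Time-periodic solutions}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $\la$ and $\Theta_*$ as in the proof of Theorem~\ref{thm1}. Solve version (P) of \eqref{vi} with $h=T_*/k_*$, and extend the solution periodically to all $k\in\mathbb Z$. The functions $u_h$ are $T_*$-periodic and take values in $\Sigma_{\hat C}$. By Proposition~\ref{plim}, a subsequence converges as $k_*\to\infty$ to a solution on $\R$ with the same two properties. If $V_b$ is independent of $t$, we take $k_*=1$ and let $h\to0$. Then each $u_h$ is independent of $t$, and so is the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
A solution that obeys \eqref{bound} takes values in $\Sigma_{\hat C}$ after some time $t_0$. By Proposition~\ref{pdiff}, its relative entropy with respect to the solution of Lemma~\ref{small} decays exponentially. This gives the asserted convergence.

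If the solution is $T_*$-periodic with values in $\Sigma_{\hat C}$, then $\cE$ is periodic and decays, so it vanishes. Hence every such solution coincides with that of Lemma~\ref{small}. By Theorem~\ref{thm2}, at least one exists.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{alg}]
We insert $\phi=\psi m_c'$ into $\cA$, with $j=-m_\al G$ and $q=-\ka m_{\al+1}(G+Y)$. A direct computation gives $S\cdot m_c'=m_c\sigma_c$. The remaining integrand is $m_c\theta^\al(T_1\cdot\nabla\psi+\psi T_2)$, where
\begin{align*}
T_1&=(1-c)G+\tfrac23c\ka(G+Y)=\mu G+\tfrac23c\ka Y,\\
T_2&=c(1-c)G\cdot Y+\tfrac23\ka c(c-1)(G+Y)\cdot Y+\tfrac23c\,G\cdot Z\\
&=\tfrac23c(c-1)(\al G\cdot Y+\ka|Y|^2)+\tfrac23c\,G\cdot Z .
\end{align*}
Equation \eqref{roots} gives
\[
\tfrac23c(c-1)=\mu,\qquad\mu(c-\al)=\tfrac23c\ka,\qquad\tfrac23c(c-\al)=1+\tfrac23c .
\]
We substitute $G=P-(c-\al)Y-Z$. The second identity shows that $T_1=\mu(P-Z)$. The coefficient of $|Y|^2$ in $T_2$ is $\mu\ka-\al\mu(c-\al)=\ka$, and that of $Y\cdot Z$ is $-\mu\al-1-\frac23c$. The other coefficients are immediate, and $T_2=Q_c$.
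\end{proof}

\begin{proof}[Proof of Lemma~\ref{pot}]
The bound in $H^1$ follows by testing \eqref{poisson} with $V-V_b$. We use the following result \cite[Theorem~3.3]{HMRS}; see also \cite[Theorem~6]{DZ}. Under (H1) and for $\rho>3$, there is $s\in(0,1)$ such that the inverse of $1-\Delta$ with the mixed boundary condition maps the dual of $W^{1,\rho'}_D(\Om)$ continuously into $C^s(\overline\Om)$. Here $\rho'$ is the conjugate exponent of $\rho$. We apply this to $V-V_b$, and use $W^{1,\rho}\subset C^{1-3/\rho}$ for $V_b$. After decreasing $s$, we find that $U:=V/\Lambda$ satisfies $\|U\|_{C^s}\le C$.

For $0<R\le1$, take smooth functions $\chi_l$ whose supports have diameter at most $R$, with $\sum_l\chi_l^2=1$ and $\sum_l|\nabla\chi_l|^2\le CR^{-2}$ on $\overline\Om$. Choose constants $U_l$ such that $|U-U_l|\le CR^s$ on $\overline\Om\cap\operatorname{supp}\chi_l$. Testing \eqref{poisson} with $(U-U_l)\chi_l^2\phi^2$ gives
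\[
\int|\nabla U|^2\chi_l^2\phi^2dx\le CR^{2s}|\nabla(\chi_l\phi)|_2^2+C|\chi_l\phi|_2^2 .
\]
Summing over $l$, we obtain
\[
\int(1+|\nabla U|^2)\phi^2dx\le CR^{2s}|\nabla\phi|_2^2+CR^{-2}|\phi|_2^2 .
\]
By the Gagliardo--Nirenberg inequality, $|\phi|_2^2\le R^4|\nabla\phi|_2^2+CR^{-6}|\phi|_1^2$. We take $R^{2s}$ to be a small multiple of $\epsilon$, and \eqref{formbd} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{small}]
We regard $V$ as an affine function of the densities and of $V_b$, and replace $\Delta V$ by means of the Poisson equation. The boundary conditions become $u=u_e$ on $\Gamma_D$ and $\nabla u\cdot\mathbf n=0$ on $\Gamma_N$. The equations then define a $C^1$ map from a neighborhood of the equilibrium, in the $T_*$-periodic functions of class $C^{5/4,5/2}$ with these boundary conditions, into the $T_*$-periodic functions of class $C^{1/4,1/2}$. By the implicit function theorem, it suffices to show that its linearization at the equilibrium is invertible.

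Since $\theta=1$ at the equilibrium, the principal part of the linearization has constant coefficients. In the linearized variables $m_{-\be}$ and $m_\ga$ it is $\partial_t-\mu\Delta$, with the two values of $\mu$ in Lemma~\ref{alg}. This operator is invertible on periodic functions, and the other terms are compact. Hence it is enough to prove injectivity.

Let a dot denote an element of the kernel. We linearize \eqref{Aform}, test with $(\dot\xi-z\dot V,\dot\zeta)$, and sum over the carriers. This gives
\begin{multline*}
\frac12\frac d{dt}\int\Big\{\sum E''(u_e)\dot u\cdot\dot u+\ve|\nabla\dot V|^2\Big\}dx+\int r\Big(\sum\frac{\dot n}{n_e}\Big)^2dx\\
+\sum\int\Big\{n_e(|\dot G|^2+\ka|\nabla\dot\theta|^2)+\frac32\Big(\frac{n_e}{\tau_0}+r\Big)\dot\theta^2\Big\}dx=0 .
\end{multline*}
Integrating over a period, we find $\dot\theta=0$ and $\dot G=0$. Then $\nabla(\dot n/n_e-z\dot V)=0$, so $\dot n=zn_e\dot V$ by the Dirichlet condition. The Poisson equation becomes $\ve\Delta\dot V=\sum n_e\dot V$. Hence $\dot V=0$ and $\dot u=0$.
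\end{proof}

\end{document}
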